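\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Every Interference Alignment Scheme\\ Can Be Run Retrospectively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interference alignment with delayed CSIT has been constructed one network at a time. We show that it is available in every network. If each receive antenna of a Gaussian fading network hears at most $\Delta$ transmit antennas, then any code that uses perfect CSIT can be simulated with completely outdated CSIT, losing a factor of at most $1+\Hn_{\Delta-1}$ in degrees of freedom (DoF), where $\Hn_n=1+\frac12+\cdots+\frac1n$. The topology, the number of hops, the messages and the code are arbitrary, and the transmitters need not cooperate. No factor below $\Hn_\Delta$ is possible in general, so the worst case price of outdated CSIT is determined to within one. For a single receiver we find the price exactly: $K$ distributed transmitters can compute a sum over the air with $1/\Hn_K$ DoF and no more. We also consider the $K$ user interference channel with local feedback links of $\beta$ DoF in total. As $K$ and $K\beta$ grow, its sum DoF are asymptotic to the positive root $D$ of $D^2/\beta+D\ln K=K$.
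\end{abstract}

\section{Introduction}

Maddah-Ali and Tse \cite{MAT} showed that a transmitter with $K$ antennas can deliver $K/\Hn_K$ degrees of freedom (DoF) to $K$ users when its channel state information (CSIT) is completely outdated. Their transmitter rebuilds the linear combinations that the receivers have overheard and sends them again. Maleki, Jafar and Shamai \cite{MJS} identified the obstacle for distributed transmitters. A linear combination of symbols held at different places can be formed only by the channel, and the channel is unknown at the time of transmission. They worked around this with retrospective interference alignment, obtaining $8/7$ DoF on the X channel and $9/8$ DoF on the 3 user interference channel.

Later work treated particular networks. On the X channel $6/5$ DoF are achievable \cite{GMK}, which is optimal among linear schemes \cite{LAS}. For the $K$ user interference channel, the DoF were conjectured to be bounded \cite{AGK13}. Reference \cite{KC} achieves $2K/(K+2)$, and \cite{CSG} disproves the conjecture with $\lfloor\sqrt K\rfloor/2$, the best published value that we know. For more than one hop there are results on layered networks \cite{AA} and on networks built from broadcast and multiple access components \cite{KV}. These results leave a general question. How much of what can be done with perfect CSIT survives when the CSIT is outdated?

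We answer it by removing the obstacle itself. Distributed transmitters \emph{can} deliver prescribed linear combinations, to all receivers at once, at a cost that is logarithmic in the number of terms. Our main result, Theorem~\ref{thm:main}, uses this to carry every perfect CSIT code on every network over to delayed CSIT. Theorem~\ref{thm:sum} gives the exact cost when there is one receiver. Theorem~\ref{thm:fb} addresses the closing question of \cite{MJS}, on feedback links whose capacity is limited in DoF, for distributed transmitters.

\subsubsection*{Network Model}
A network has finitely many transmit antennas $j$, finitely many receive antennas $k$, and a set $E$ of links $(k,j)$. Antennas are grouped into nodes in any way. A node may own antennas of both kinds, so relays are included. In slot $t$,
\begin{equation}
Y_k(t)=\sum_{j:(k,j)\in E}g_{kj}(t)X_j(t)+z_k(t).
\end{equation}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$ and each input has average power at most $P$. The gains are i.i.d.\ over links and time, with a bounded density and a finite second moment. They form a matrix $G(t)\in\C^E$, taken to be zero outside $E$. Let $\Delta$ be the largest number of links entering one receive antenna.

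Each of several independent uniform messages is held by some nodes and desired by some nodes. The inputs of a node depend on its messages, its past outputs and its channel knowledge. We compare two settings.
\begin{enumerate}
\item {\bf Perfect CSIT:} every node knows the whole sequence of gains in advance.
\item {\bf Delayed CSIT:} every node learns $G(t)$ at the end of slot $t$.
\end{enumerate}
The DoF regions $\cD_{\rm perf}$ and $\cD_{\rm del}$ are the closures of the sets of tuples $d$ for which rates $(d-o(1))\log P$ are achievable as $P\to\infty$. Logarithms are binary, $\Hn_0=0$, and $\lfloor\cdot\rfloor$ acts on real and imaginary parts separately.

\section{Repeating a Linear Combination from Distributed Transmitters}
Two examples show the mechanisms. We ignore noise in this section.

\subsection{One Receiver}
Transmitter 1 holds $a_1,a_2$, Transmitter 2 holds $b_1,b_2$, and the receiver wants $a_1+b_1$ and $a_2+b_2$. Send $a_1$ and $b_2$ together, so that the receiver sees $y=g_1a_1+g_2b_2$. Then
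\[
a_1+b_1=\frac{y}{g_1}+\Big(b_1-\frac{g_2}{g_1}b_2\Big),\qquad
a_2+b_2=\frac{y}{g_2}+\Big(a_2-\frac{g_1}{g_2}a_1\Big).
\]
Once the gains are known, each bracket is available at a single transmitter. Two sums therefore take three slots instead of four.

\subsection{Many Receivers}
With several receivers the brackets differ from one receiver to the next, and another idea is needed. Let transmitter $j$ hold the $j$th entries of vectors $v$ and $v'$. Suppose that every receiver $k$ wants $(Av)_k$ and $(Bv')_k$. Send both vectors, and suppose that by luck the channel is $B$ for $v$ and $A$ for $v'$. It now suffices to deliver the $k$th entries of $A(v+v')$ and $B(v+v')$. We make two observations.
\begin{itemize}
\item {\bf The new vector is formed locally.} Transmitter $j$ computes $v_j+v'_j$ on its own, and the same vector serves all receivers.
\item {\bf The number of vectors falls while the demand stays the same.} Two vectors wanted under one matrix each have become one vector wanted under two matrices. The step can be repeated.
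\end{itemize}
The resulting phases resemble those of \cite{MAT}, where the order of a symbol counts receivers. Here it counts channel matrices. Matching channel realizations comes from ergodic alignment \cite{NGJV}, and was used with delayed feedback in \cite{KC}. We replace the luck by polynomial identities, in the manner of the asymptotic alignment of \cite{CJ} and its retrospective use in \cite{CSG}.

\section{Arbitrary Networks}

\begin{theorem}\label{thm:main}
For every network and every set of messages,
\begin{equation}\label{eq:main}
\frac{1}{1+\Hn_{\Delta-1}}\,\cD_{\rm perf}\ \subseteq\ \cD_{\rm del}\ \subseteq\ \cD_{\rm perf}.
\end{equation}
For every $\Delta$ there is a network in which $1+\Hn_{\Delta-1}$ cannot be replaced by any number smaller than $\Hn_\Delta$. Moreover, let $\cD_\nu$ be the perfect CSIT region when the gain matrices are instead i.i.d.\ over time with any law $\nu$ on $\C^E$ that has finite second moments. Then $\cD_\nu/(2+\Hn_{\Delta-1})\subseteq\cD_{\rm del}$.
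\end{theorem}

{\it Remark:} The factor does not depend on the size of the network or on the number of hops. The last statement even allows constant gains of our own choosing. For example, the links of any matching can be operated together without interference, at $1/(2+\Hn_{\Delta-1})$ DoF each.

\medskip\noindent{\it Proof:}
The second inclusion is immediate. The broadcast channel with $\Delta$ antennas and $\Delta$ users has sum DoF $\Delta$ with perfect CSIT and $\Delta/\Hn_\Delta$ with delayed CSIT \cite{MAT}, which gives the claim about $\Hn_\Delta$. For the rest, we first deliver linear combinations without noise, and then turn this into an exact simulation of a Gaussian network.

\subsubsection*{Combining Vectors}
A \emph{vector} has one entry for each transmit antenna. A \emph{label} is a tuple $\theta=(\Theta_1,\dots,\Theta_s)$ of matrices in $\C^E$. Let $\cP_m$ be the space of polynomials of degree at most $m$ in the $s|E|$ entries of a label, and let $N_m$ be its dimension. Note that $N_{m+1}/N_m=1+s|E|/(m+1)\to1$.

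\begin{lemma}\label{lem:comb}
Let $1\le p<s$. Divide $sN_m$ vectors $v(\omega)$ into batches $b=1,\dots,s$ of equal size, and let their labels $\theta(\omega)$ be independent and have densities. Put $\mathcal I_b=\{b+1,\dots,b+p\}$ modulo $s$. Draw $pN_{m+1}$ new labels $\theta'(\omega')$ with i.i.d.\ Gaussian entries. Almost surely there are vectors $v'(\omega')$ with the following properties, where all coefficients depend only on the labels.
\begin{enumerate}
\item[(a)] For each $j$, the $j$th entries of the new vectors are linear functions of the $j$th entries of the old ones.
\item[(b)] For each $k$, the values $(\Theta_i v)_k$ with $i\in\mathcal I_b$ and $v$ in batch $b$ are linear functions of those with $i\notin\mathcal I_b$ and of the values $(\Theta'_i v')_k$. Here each vector is paired with its own label, and $b$ ranges over all batches.
\end{enumerate}
\end{lemma}

\begin{proof}
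Evaluation at $N_m$ independent points with densities is almost surely a bijection $\cP_m\to\C^{N_m}$, because its determinant is a nonzero polynomial in the points. Split the new labels into sets $\Omega_1,\dots,\Omega_p$ of size $N_{m+1}$. Define the new vectors by
\begin{equation}\label{eq:moments}
\sum_{\omega'\in\Omega_u}f(\theta'(\omega'))\,v'(\omega')=\sum_{b=1}^s b^{u-1}\sum_{\omega\in\text{batch }b}f(\theta(\omega))\,v(\omega)
\end{equation}
for all $f\in\cP_{m+1}$ and $u=1,\dots,p$. This is a nonsingular system that acts on each entry separately, which proves (a).

Fix $i$, $k$ and $f\in\cP_m$. Take the $j$th entry of \eqref{eq:moments} for the polynomial $f\cdot(\Theta_i)_{kj}$, and sum over $j$. This gives
\[
\sum_{\omega'\in\Omega_u}f(\theta')\,(\Theta_i'v')_k=\sum_{b=1}^s b^{u-1}S_b,\qquad
S_b=\sum_{\omega\in\text{batch }b}f(\theta)\,(\Theta_iv)_k .
\]
The left side is known, and so is $S_b$ when $i\notin\mathcal I_b$. Exactly $p$ batches have $i\in\mathcal I_b$, and their sums $S_b$ follow from a $p\times p$ Vandermonde system. As $f$ ranges over $\cP_m$, these sums determine each value $(\Theta_iv)_k$ in those batches.
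\end{proof}

\subsubsection*{Delivering Linear Combinations}
Consider $N$ vectors $v$, each with its own matrix $C$, drawn independently from $\nu$ and known to all nodes. Antenna $j$ holds the entries $v_j$. A \emph{linear scheme of cost $T$} uses at most $TN$ noiseless slots with delayed CSIT, and almost surely lets every receive antenna $k$ compute every $(Cv)_k$ by linear operations. Shared randomness is allowed.

Suppose first that $\nu$ has a density. Phase $p$ starts with a collection of vectors, each wanted under $p$ matrices. Phase 1 starts with the given ones.

{\bf Phases $p=1,\dots,\Delta-1$:} Send each vector $v$ in one slot. If the channel is $G$, antenna $k$ observes $(Gv)_k$. Label $v$ with its $p$ wanted matrices and $G$, placing the wanted ones in the positions $\mathcal I_b$ of its batch. These labels are independent and have densities. Apply Lemma~\ref{lem:comb} with $s=p+1$ to groups of $sN_m$ vectors. By (a) and delayed CSIT, each transmit antenna can compute its entries of the new vectors. By (b), it remains to deliver each new vector under the $p+1$ matrices of its label. This is the task of the next phase.

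{\bf Phase $\Delta$:} Send each remaining vector $\Delta$ times. Each receive antenna obtains $\Delta$ generic equations in the at most $\Delta$ entries that reach it. It solves for them and computes all it wants.

Phase $p<\Delta$ multiplies the number of vectors by $\frac{p}{p+1}\cdot\frac{N_{m+1}}{N_m}$. Take $m$ large and $N$ divisible enough. Phase $p$ then starts with a number of vectors arbitrarily close to $N/p$, and the cost is arbitrarily close to
\[
\sum_{p=1}^{\Delta-1}\frac1p+\Delta\cdot\frac1\Delta=1+\Hn_{\Delta-1}.
\]
If $\nu$ has no density, begin by sending each vector once, over a channel $G$. The matrix $C+G$ has a density. Deliver $((C+G)v)_k$ as above and subtract the observed $(Gv)_k$. The cost rises by one.

\subsubsection*{Simulating a Code}
A general code may relay, quantize and interact, so approximate outputs are not enough. The next lemma reproduces the target channel exactly, and completes the proof of Theorem~\ref{thm:main}. It uses parallel copies as in \cite{KEM}, linear hashing as in \cite{KM}, and rejection sampling as in \cite{HJMR}.

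\begin{lemma}\label{lem:sim}
If there is a linear scheme of cost $T$ for $\nu$, then $\cD_\nu/T\subseteq\cD_{\rm del}$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, a large $P$, and a code of length $n$ for the target network with error probability at most $\eta$. We run $LN$ independent copies of it, with $L\to\infty$. Their gains are drawn from shared randomness, so all nodes know them in advance. We simulate the first slot of all copies, then the second, and so on. For one slot of one copy, with gains $c$ and inputs $x$, put
\[
a_{kj}=\lfloor c_{kj}x_j\rfloor,\qquad s_k=\textstyle\sum_j a_{kj}.
\]
Constants below may depend on $\eta$ and on the linear scheme, but not on $P$ or the code.

{\bf Step 1: Estimating $s_k$.} Apply the linear scheme to $L$ groups of $N$ copies. Scale all transmitted symbols by $1/\Gamma'$, and replace any symbol of modulus above $\sqrt P$ by zero. Call a group \emph{good} if its inputs have modulus at most $\Gamma\sqrt P$, and its gains $c$, its noise samples and all coefficients of the linear scheme have modulus at most $\Gamma$. The coefficients are almost surely finite, with a law that does not depend on $P$ or the code. So by Markov's inequality there is a constant $\Gamma$ for which a group is good with probability at least $1-\eta$, on average over the $n$ slots. For a large enough constant $\Gamma'$, no symbol of a good group is replaced, and its estimates are within $O(1)$ of the $s_k$.

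Round each estimate to a Gaussian integer $\hat s_k$, and replace it by zero if its modulus exceeds $P$. On average over the slots, the error $e=s_k-\hat s_k$ has $\E|e|=O(P)$. Jensen's inequality on the event that the group is not good gives $\E\log(1+|e|)\le\eta\log P+O(1)$. Since $(1+|e|)^{-3}$ is summable over the Gaussian integers, the average entropy satisfies
\begin{equation}\label{eq:err}
H(e)\le3\,\E\log(1+|e|)+O(1)\le3\eta\log P+O(1).
\end{equation}

{\bf Step 2: Making $s_k$ exact.} Fix the slot and the antenna $k$, and let $\kappa$ be the entropy of one error. The $L$ groups are i.i.d. So with probability tending to one, the vector of all $LN$ errors lies in a fixed set of at most $2^{LN(\kappa+1)}$ vectors whose entries have modulus at most $L^2$. Take a prime $q>2L^2$ with $q=O(L^2)$, and a shared random $\mathbb F_q$-linear hash with $\lceil LN(\kappa+2)/\log q\rceil$ outputs. Over each link $(k,j)$, send as a side message the hash of the real and imaginary parts of all the $a_{kj}$. Antenna $k$ adds these hashes and subtracts the hash of its estimates. The result is the hash of the error vector, and identifies it within the set except with probability $2^{-LN}$.

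{\bf Step 3: Adding the right noise.} Let $\Delta_k$ be the number of links entering $k$. The number $\xi_{kj}=c_{kj}x_j-a_{kj}$ lies in the unit square. Hence the density of $\mathcal{CN}(\xi_{kj},1/\Delta_k)$ is at most a constant times that of $\mathcal{CN}(0,2)$. Antenna $j$ draws from the former by rejection sampling from a shared sequence of samples of the latter, with a separate sequence for each link, slot and copy. It sends the index of the accepted sample as a side message. The index is geometric with constant mean, so this takes $O(1)$ bits per copy. Antenna $k$ adds its $\Delta_k$ samples to $s_k$ and obtains $\sum_jc_{kj}x_j$ plus $\mathcal{CN}(0,1)$ noise. This noise is independent of the inputs and the past, and across antennas and copies, exactly as in the target network.

Send the side messages one link at a time, using point-to-point codes of peak power $P$ and rate $\log P-O(1)$. By \eqref{eq:err}, each simulated slot of each copy takes on average at most $T+3\eta|E|+O(1/\log P)$ actual slots. As $L\to\infty$ with $n$ and $P$ fixed, all steps succeed with probability tending to one, and the simulation then coincides with $LN$ independent runs of the code.

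With probability tending to one, at most a fraction $2\eta$ of these runs make an error. For each message, an outer code across the copies corrects them at rate $1-4\eta-o(1)$, by the Gilbert--Varshamov bound. Adding a shared uniform pad to its symbols keeps the messages of the copies independent and uniform. All inputs obey a peak power constraint, so we may fix the best realization of all auxiliary randomness. Let $P\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Computation at One Receiver}
We now find the exact cost of repeating one linear combination. Let $K$ transmitters hold independent uniform messages $W_1,\dots,W_K$ in a vector space over a prime field, which may depend on $P$. A single receiver hears all of them and must recover $U=\sum_jW_j$ from $n$ slots. The rate is $R=H(U)/n$. Time division achieves $1/K$ DoF, and with perfect CSIT one DoF is achievable by channel inversion and lattice coding \cite{NG}.

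\begin{theorem}\label{thm:sum}
With delayed CSIT, the sum of $K$ messages can be computed with exactly $1/\Hn_K$ DoF. The upper bound holds for all codes.
\end{theorem}

\noindent{\it Proof:}
\subsubsection*{Removing One Transmitter at a Time}
Let $S$ be a set of $s$ transmitters. Consider $s$ sums $\sigma^{(i)}=\sum_{j\in S}x_j^{(i)}$, indexed by $i\in S$. In one slot, each $j\in S$ sends $x_j^{(j)}$. Without noise the receiver sees $y=\sum_{j\in S}g_jx_j^{(j)}$, and
\[
\sigma^{(i)}-\frac{y}{g_i}=\sum_{j\in S\setminus\{i\}}\Big(x_j^{(i)}-\frac{g_j}{g_i}x_j^{(j)}\Big).
\]
Each bracket is known to transmitter $j$ after the slot. So one slot turns $s$ sums of $s$ terms into $s$ sums of $s-1$ terms. Start with $K!$ sums. At level $s$ each set of size $s$ then has $K!/\binom Ks$ sums, a multiple of $s$. This is a linear scheme of cost $\sum_s1/s=\Hn_K$.

Take a prime between $\sqrt P/4$ and $\sqrt P/2$, and carry two field symbols in the real and imaginary parts of each $x_j^{(i)}$. Steps 1 and 2 of Lemma~\ref{lem:sim}, with all $c_{kj}=1$, deliver the integer sums exactly. This achieves $1/\Hn_K$ DoF.

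\subsubsection*{Boxes}
For linear schemes, \cite{LAS} traces the gain from delayed CSIT to slots in which the receiver already knows each transmitted signal separately. We need a substitute for arbitrary codes. It combines the aligned images argument of \cite{DJ} with a version, over many scales, of the density restoring partition of \cite{GPW}. We state it for $n$ slots and several receivers, since Section~\ref{sec:fb} uses it too.

Let $X=(X(1),\dots,X(n))$ have $X(t)\in\C^K$ and $\E\sum_t\|X(t)\|^2\le nP'$. Put $\epsilon=n\log\log(4+P')$. Receiver $k$ has rows of gains $G_k=(G_k(t))_t$, on which $X$ may depend. Define $V_k(t)=\lfloor G_k(t)X(t)\rfloor$.

A \emph{box} $B$ is a product over $t$ of half-open dyadic cubes in $\mathbb R^{2K}$, with sides $2^{r_t}$ for integers $r_t\ge0$. Its \emph{shape} is $(r_t)_t$ and its \emph{size} is $|B|=2\sum_tr_t$. Let $B_0$ be the box containing $X$ in which $r_t$ is the least $r\ge0$ such that all real coordinates of $X(t)$ lie in $[-2^r,2^r)$. Then $2^{2r_t}\le1+4\|X(t)\|^2$. Jensen's inequality gives $\E|B_0|\le n\log(1+4P')$, and shows that each of the following is $O(\epsilon)$: the entropy of $B_0$, the entropy of the shape of any random box inside $B_0$, and the expected logarithm of the number of such shapes.

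A \emph{context} is a random variable $\cC$ that determines $B_0$ and a box $B(\cC)$ with $X\in B(\cC)\subseteq B_0$, such that the law $\mu$ of $X$ given $\cC$ has finite support. For $a\ge0$ define
\[
\tau(\cC)=\E|B(\cC)|,\qquad
\Psi_a(\cC)=\E\min_{B:\,X\in B\subseteq B(\cC)}\big\{-\log\mu(B)+a|B|\big\}\ \le\ a\tau(\cC).
\]

\begin{lemma}\label{lem:box}
Up to additive terms $O(\epsilon)$, every context satisfies the following.
\begin{enumerate}
\item[(a)] $H(V_k\mid B(\cC),G_k)\le\tau(\cC)$.
\item[(b)] $H(V_S\mid\cC,G_{S'})\ge\Psi_{|S|}(\cC)-2I(G_{S'};X,\cC)$ for sets of receivers $S\subseteq S'$.
\item[(c)] For each $a$ there is a box $B$, a function of $(X,\cC)$ with $X\in B\subseteq B(\cC)$, such that the context $\cC'=(\cC,B)$ with $B(\cC')=B$ obeys
\[
H(B\mid\cC)+a\tau(\cC')\le\Psi_a(\cC),\qquad \Psi_a(\cC')\ge a\tau(\cC').
\]
We call $\cC'$ the refinement of $\cC$ at level $a$.
\end{enumerate}
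\end{lemma}

\begin{proof}
(a) Given the box and the gains, $V_k(t)$ takes $O(2^{2r_t}(1+\|G_k(t)\|)^2)$ values.

(b) Let $\mathcal A$ be the set of inputs that give the same $V_S$ as $X$ under the actual gains. It is determined by $(V_S,G_{S'})$. Comparing the law of $X$ with $\mu(\cdot\mid\mathcal A)$ gives $H(X\mid V_S,\cC,G_{S'})\le\E\log(\mu(\mathcal A)/\mu(X))$. Subtracting this from $H(X\mid\cC,G_{S'})$,
\[
H(V_S\mid\cC,G_{S'})\ge-\E\log\mu(\mathcal A)-I(X;G_{S'}\mid\cC).
\]
Let $\bar\mu(X,\cC)$ be the mean of $\mu(\mathcal A)$ when the gains are replaced by an independent copy. By the Donsker--Varadhan inequality, $\E\log\mu(\mathcal A)\le\E\log\bar\mu+I(G_{S'};X,\cC)$.

For $x'\in B(\cC)$, let $u_t$ be the least integer $u\ge0$ such that all real coordinates of $x'(t)-X(t)$ are at most $2^u$ in absolute value. Equal outputs require $|G_k(t)(x'(t)-X(t))|<\sqrt2$. Since the gains have bounded density, this has probability $O(2^{-2u_t})$ under the independent copy. Also $x'$ lies in $B_u^+$, the union of the box $B_u$ of shape $u$ containing $X$ and its $3^{2Kn}-1$ neighbours. With $a=|S|$, and $u$ ranging over shapes of boxes inside $B(\cC)$,
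\[
\bar\mu\le2^{O(n)}\sum_u\mu(B_u^+)2^{-a|B_u|}
\le2^{O(n)}\Big(\max_u\mu(B_u)2^{-a|B_u|}\Big)\sum_u\frac{\mu(B_u^+)}{\mu(B_u)} .
\]
Given $\cC$, each ratio has mean at most $3^{2Kn}$. Hence $\E\log\bar\mu\le-\Psi_a(\cC)+O(\epsilon)$.

(c) Let $B$ attain the minimum in $\Psi_a(\cC)$, with a fixed rule for ties. Let $\lambda(B)$ be the probability, given $\cC$, that $B$ is the box chosen. Boxes of one shape are disjoint, so
\[
\E\log\frac{\mu(B)}{\lambda(B)}\le\E\log\sum_{B'\subseteq B(\cC)}\mu(B')=O(\epsilon).
\]
Since $H(B\mid\cC)=-\E\log\lambda(B)$, the first inequality follows. If $X\in B'\subseteq B$, the probability of $B'$ given $\cC'$ is at most $\mu(B')/\lambda(B)$. By the choice of $B$, this is at most $2^{-a(|B|-|B'|)}\mu(B)/\lambda(B)$, which gives the second.
\end{proof}

\subsubsection*{The Outer Bound}
Write $\lesssim$ for inequality up to terms that vanish after division by $n\log P$, as $n\to\infty$ and then $P\to\infty$. Let $V$ be the quantized noiseless output sequence and $G$ the gain sequence. The difference $Y-V$ has bounded power, so $I(U;Y\mid V,G)=O(n)$. Fano's inequality gives $H(U\mid V,G)\lesssim0$.

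For a set $S$ of transmitters put $r(S)=H(V\mid W_{S^c},G)$. Then $r(\emptyset)=0$, and $r(\{1,\dots,K\})\lesssim n\log P$ by Lemma~\ref{lem:box}(a). We claim that every nonempty $S$ satisfies
\begin{equation}\label{eq:pure}
nR\lesssim\sum_{j\in S}I(W_j;V\mid W_{S^c},G)=\sum_{j\in S}\big[r(S)-r(S\setminus\{j\})\big].
\end{equation}
Averaging \eqref{eq:pure} over sets of size $s$ shows that the mean of $r$ grows by at least $nR/s$ from size $s-1$ to size $s$. Summing over $s$ gives $\Hn_KnR\lesssim n\log P$, as required.

To prove \eqref{eq:pure}, put $Z_t=(U,W_{S^c},V^{t-1},G^{t-1})$. Apply Lemma~\ref{lem:box} to slot $t$ alone, with the context made of $Z_t$ and the box $B_0$ of that slot. Let $Q_t$ be the cube from the refinement at level 1, and let $\epsilon_t$ be the error term of that slot. By concavity, $\sum_t\epsilon_t=O(n\log\log P)$. The current gains $G(t)$ are independent of $(X(t),Z_t,Q_t)$. So the three parts of the lemma give
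\begin{align}
H(V(t)\mid Z_t,G(t))&\ge H(Q_t\mid Z_t)+\E|Q_t|-O(\epsilon_t),\label{eq:s1}\\
H(V(t)\mid Q_t,G(t))&\le\E|Q_t|+O(\epsilon_t).\label{eq:s2}
\end{align}
Expanding $H(Q_t,V(t)\mid Z_t,G(t))$ in both orders, we get $H(Q_t\mid Z_t,V(t),G(t))=O(\epsilon_t)$. Thus the receiver can recover the sequence $Q=(Q_t)_t$:
\begin{equation}\label{eq:s3}
H(Q\mid V,W_{S^c},G)\lesssim0.
\end{equation}
The sum $U$ is independent of $(W_{S^c},G)$, and future gains are independent of the past. Using \eqref{eq:s2} for the first term below and \eqref{eq:s1} for the second,
\[
nR\lesssim H(V\mid W_{S^c},G)-\sum_tH(V(t)\mid Z_t,G(t))\lesssim H(Q\mid W_{S^c},G).
\]
Now we use the fact that the transmitters are distributed. Let $\rho$ be the shape of $Q$, so that $H(\rho)\lesssim0$. Let $Q^{[j]}$ be the projection of $Q$ on the coordinates of transmitter $j$. It is a function of $(W_j,\rho,G)$. By \eqref{eq:s3},
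\[
H(Q\mid W_{S^c},G)\lesssim\sum_{j\in S}H(Q^{[j]}\mid\rho,W_{S^c},G)
\lesssim\sum_{j\in S}I(W_j;V\mid\rho,W_{S^c},G).
\]
Removing $\rho$ from the conditioning changes each term by at most $H(\rho)$. This proves \eqref{eq:pure}. \hfill$\square$

\section{Delayed Feedback of Limited Rate}\label{sec:fb}
So far the transmitters have been told all past gains. We now give them only what fits through a feedback link. Consider the fully connected $K$ user interference channel. As in \cite{MJS}, the receivers know all gains. Receiver $k$ has a noiseless link of $(\beta/K)\log P$ bits per slot to Transmitter $k$ alone, and may send any function of its past outputs and the past gains. Let $D(K,\beta)$ be the sum DoF. The schemes of \cite{AGK15} for unlimited output feedback achieve a bounded number of DoF, and \cite{XAJ} accounts for the feedback overhead of particular broadcast schemes.

\begin{theorem}\label{thm:fb}
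Let $D^*$ be the positive root of $D^2/\beta+D\ln K=K$. If $K\to\infty$ and $K\beta\to\infty$, then $D(K,\beta)/D^*\to1$. The limit is the same if the transmitters share all messages and one encoder, which sees all past outputs and gains, sends $\beta\log P$ bits per slot to all of them.
\end{theorem}

{\it Remark:} The two terms balance at $\beta\approx K/\ln^2K$. Distributed transmitters therefore reach the broadcast bound $K/\ln K$ with feedback that is a vanishing fraction of the forward DoF.

\medskip\noindent{\it Proof:}
\subsubsection*{Combining at the Receivers}
Choose integers $1=p_0<p_1<\dots<p_L$. Start with $N$ vectors of data, each wanted under the identity matrix. In phase $i=1,\dots,L$, put $p=p_{i-1}$ and $s=p_i$. Each vector $v$, wanted under $C_1,\dots,C_p$, is sent in $s-p+1$ slots. Write $G^{(0)},\dots,G^{(s-p)}$ for their channels, and put $\tilde v=G^{(0)}v$. Receiver $k$ knows $\tilde v_k$. Label $\tilde v$ with the wanted matrices $C_l(G^{(0)})^{-1}$ and the observed matrices $G^{(l)}(G^{(0)})^{-1}$, $l\ge1$.

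These labels have densities. In the first phase this is because inversion is a diffeomorphism, and later because the $C_l$ have a joint density. Apply Lemma~\ref{lem:comb} to the vectors $\tilde v$. By (a), Receiver $k$ can compute the $k$th entries of the new vectors. It feeds them back, and Transmitter $k$ sends them in the next phase. After phase $L$, the remaining entries are sent one per slot, so that every receiver learns them all.

Phase $i$ produces a number of vectors arbitrarily close to $N/p_i$. Per data vector, the time and the number of feedback symbols per link are thus arbitrarily close to
\[
T=\sum_{i=1}^L\frac{p_i-p_{i-1}+1}{p_{i-1}}+\frac K{p_L},\qquad \phi=\sum_{i=1}^L\frac1{p_i}.
\]

To handle noise, draw the data from a grid of constant spacing in a disc of radius $\sqrt P/\Gamma'$. Round each feedback symbol to a Gaussian integer, and replace it by zero if its modulus exceeds $\sqrt P$. It then takes $\log P+O(1)$ bits. With probability at least $1-\eta$, all coefficients and noise samples are bounded by a constant. For large $\Gamma'$ nothing is then replaced, all final errors are $O(1)$, and a large enough spacing makes all decisions correct. Independent runs give each user a memoryless channel with mutual information at least $(1-\eta)N\log P-O(1)$, which an outer code achieves.

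To respect the link capacity, let frame $f$ contain phase $i$ of run $f-2i$ for every $i$, counting the final delivery as phase $L+1$. Send the feedback from each frame during the next one. Frames of slightly more than $N\max\{T,K\phi/\beta\}$ slots suffice. Hence
\begin{equation}\label{eq:fbach}
D(K,\beta)\ge\min\{K/T,\ \beta/\phi\}.
\end{equation}
Take $p_1=\lceil\max\{D^*/\beta,\sqrt{\ln K}\}\rceil$, $w=\lceil p_1^{1/4}\rceil$ and $p_2=p_1w^2$. Continue with $p_{i+1}=\lceil(1+1/w)p_i\rceil$ until $p_L\ge K$, which takes at most $1+(w+1)\ln K$ further steps. Then
\[
T\le p_1+w^2+\Big(\frac1w+\frac2{w^2}\Big)\big(1+(w+1)\ln K\big)+1,\qquad
\phi\le\frac1{p_1}\Big(1+\frac{w+1}{w^2}\Big).
\]
Since $K/D^*=D^*/\beta+\ln K$, both terms in \eqref{eq:fbach} are at least $(1-o(1))D^*$.

\subsubsection*{What the Feedback Can Reveal}
We prove the outer bound with shared messages $W=(W_1,\dots,W_K)$ and one feedback sequence $F$. The input $X$ is a function of $(W,F)$. Divide all entropies and box sizes by $n\log P$, and drop terms that vanish as $n\to\infty$ and then $P\to\infty$. Thus $H(F)\le\beta$. Write $d(S)=H(W_S)$ and $D=H(W)$. The messages, the gains $G$ and the noise $z$ are independent, so
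\begin{equation}\label{eq:budget}
I(G;W,F)\le\beta,\qquad I(z;W,F,G)\le\beta.
\end{equation}
Let $e_k=H(W_k\mid V_k,F,G)$. Since $Y_k-V_k$ has bounded power, Fano's inequality gives
\[
e_k\le h(Y_k-V_k)-h(z_k\mid W,F,G)\le I(z_k;W,F,G).
\]
The $z_k$ are independent, so $\sum_ke_k\le\beta$. We also use a standard consequence of the chain rule. If $U_1,\dots,U_M$ are independent and $A$ is a uniformly random set of $\ell$ indices, then for any $Z$,
\begin{equation}\label{eq:avg}
\E\,I(U_A;Z)\le(\ell/M)\,I(U_1,\dots,U_M;Z).
\end{equation}

Fix positive integers $\ell,m,L$ with $J=L\ell<K$ and $m\le K$. Put the users in random order, and let $A_1,\dots,A_L$ be the first $L$ blocks of $\ell$ users. Put $S_i=A_1\cup\dots\cup A_i$ and $a_i=i\ell+m$. For each order, start from $\cC_0^+=(F,B_0)$ and define contexts as follows.
\begin{itemize}
\item $\cC_i$ is the refinement of $\cC_{i-1}^+$ at level $a_i$.
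\item $\cC_i^+$ is the refinement of $(\cC_i,W_{A_i})$, with box $B(\cC_i)$, at level $i\ell$.
\end{itemize}
All of these are functions of $(W,F)$, and $\cC_i$ depends on the order only through $A_1,\dots,A_{i-1}$. Their sizes satisfy $1\ge\tau_1\ge\tau_1^+\ge\tau_2\ge\dots\ge0$. By Lemma~\ref{lem:box}(c), each refinement adds entropy at most its level times the drop in size. Hence
\begin{equation}\label{eq:genie}
H(\cC_i\mid W_{S_{i-1}})\le\beta+\gamma_i,\qquad \gamma_i=a_1+\sum_{l=2}^ia_l(\tau_{l-1}-\tau_l).
\end{equation}
The box $B(\cC_i^+)$ is a candidate in the minimum that defines $\Psi_{a_i}(\cC_i)$. Therefore
\[
a_i\tau_i\le H(B(\cC_i^+)\mid\cC_i)+a_i\tau_i^+\le d(A_i)+i\ell(\tau_i-\tau_i^+)+a_i\tau_i^+,
\]
that is,
\begin{equation}\label{eq:margin}
\tau_i-\tau_i^+\le d(A_i)/m.
\end{equation}

We bound the entropy of $V_{A_i}$ in two ways. Apply Lemma~\ref{lem:box}(b) to $S_i$, and subtract the bound (a) for each receiver of $S_{i-1}$:
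\begin{equation}\label{eq:low}
H(V_{A_i}\mid V_{S_{i-1}},\cC_i^+,G_{S_L})\ge\ell\tau_i^+-2I(G_{S_L};W,F).
\end{equation}
Given all the gains, these receivers decode their messages. So
\begin{align}
H(V_{A_i}\mid V_{S_{i-1}},\cC_i^+,G)&\le H(V_{A_i}\mid\cC_i,G)-I(W_{A_i};V_{A_i}\mid\cC_i,G)\nonumber\\
&\le\ell\tau_i-d(A_i)+I(W_{A_i};\cC_i\mid W_{S_{i-1}},G)+\textstyle\sum_{k\in A_i}e_k.\label{eq:up}
\end{align}
The left sides of \eqref{eq:low} and \eqref{eq:up} differ by $I(V_{A_i};G\mid V_{S_{i-1}},\cC_i^+,G_{S_L})$. The sequence $\cC_1^+,V_{A_1},\cC_2^+,V_{A_2},\dots$ is a function of $(W,F,G_{S_L})$. By the chain rule and \eqref{eq:budget}, these differences add up to at most $\beta$. Average over the order, using \eqref{eq:avg} for $G_{S_L}$ and for $W_{A_i}$. With \eqref{eq:genie} and \eqref{eq:margin}, we obtain
\[
\beta\ge\sum_{i=1}^L\Big[\frac{\ell D}K\Big(1-\frac\ell m\Big)-\frac{(2J+\ell)\beta}K-\frac{\ell\,(\beta+\E\gamma_i)}{K-J}\Big].
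\]
The numbers $\ell(L-l+1)$ and $a_l$ add up to $J+\ell+m$, so their product is at most $(J+\ell+m)^2/4$. Using this in $\sum_i\gamma_i$ and multiplying by $K/J$,
\begin{equation}\label{eq:first}
D\Big(1-\frac\ell m\Big)\le\frac{K\beta}J+(2L+1)\beta+\frac K{K-J}\Big[\beta+\ell+m+\frac{(J+\ell+m)^2}{4J}\,\tau_1\Big].
\end{equation}

\subsubsection*{The Effect of Delay}
We bound $\tau_1$ by the argument behind the outer bound of \cite{MAT}. Let $[j]$ denote the first $j$ users, and put $\psi_j=h(Y_{[j]}\mid W_{[j]},G)/j$. In slot $t$, the pairs $(G_k(t),z_k(t))$ are i.i.d.\ and independent of the input and the past. So given $W_{[j]}$, $G$ and the past of $Y_{[j]}$, the current outputs are exchangeable, up to a relabelling of the current gains. Han's inequality in each slot, followed by Fano's, gives
\[
(j+1)\psi_j\ge h(Y_{[j+1]}\mid W_{[j]},G)\ge d_{j+1}+(j+1)\psi_{j+1},
\]
where $d_j$ is the DoF of the $j$th user. Also $1\ge h(Y_1\mid G)\ge d_1+\psi_1$. Averaging over the order,
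\begin{equation}\label{eq:mat}
1\ge(D/K)\,\Hn_m+\E\psi_m.
\end{equation}
Since $\psi_K\ge0$, this shows in particular that $D\le K/\Hn_K$.

Next, $H(V_{[m]}\mid Y_{[m]})$ is negligible, and $h(z_{[m]}\mid W,F,G)\ge-\beta$ by \eqref{eq:budget}. Hence
\[
m\psi_m\ge H(V_{[m]}\mid W_{[m]},\cC_1,G)-\beta\ge\Psi_m(\cC_1)-3\beta-d([m]),
\]
by Lemma~\ref{lem:box}(b). Moreover $\Psi_m(\cC_1)\ge\Psi_{a_1}(\cC_1)-\ell\tau_1\ge m\tau_1$. With \eqref{eq:mat},
\begin{equation}\label{eq:second}
\tau_1\le1-(D/K)(\Hn_m-1)+3\beta/m.
\end{equation}

Now let $K,K\beta\to\infty$. Pass to a subsequence on which $D^2/(K\beta)\to x\in[0,\infty]$ and $D\ln K/K\to y\in[0,1]$. It suffices to show that $x+y\le1$, and we may assume $x>0$. Then $D\to\infty$, $\beta/D\to0$ and $D/K\to0$. Fix $\lambda,\eta>0$ and choose
\[
\ell=\lceil\eta^2D\rceil,\qquad m=\lceil\eta D\rceil,\qquad L=\lceil\lambda/\eta^2\rceil.
\]
Since $(D/K)\ln(K/m)\to0$, \eqref{eq:second} gives $\tau_1\le1-y+o(1)$. Substitute this in \eqref{eq:first}, divide by $D$, take the limit, and let $\eta\to0$. We get
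\[
1\le\frac1{\lambda x}+\frac{\lambda(1-y)}4\qquad\text{for every }\lambda>0.
\]
Taking $\lambda=1$ excludes $x=\infty$. Taking $\lambda=2/x$ gives $x+y\le1$. \hfill$\square$

\section{Conclusion}
Distributed transmitters with outdated channel knowledge can reproduce any linear combinations that their links are able to form. As a result, every DoF gain available with perfect CSIT, in any network, survives up to a factor $1+\Hn_{\Delta-1}$. The harmonic number of \cite{MAT} is thus, to within one, the worst price that any network pays. It is also the exact price of a sum at a single receiver, where there is no interference to manage.

Several questions remain. We have not located the worst case factor within the interval $[\Hn_\Delta,\,1+\Hn_{\Delta-1}]$, and Theorem~\ref{thm:main} does not give the exact DoF of individual networks, which may lose much less. Theorem~\ref{thm:fb} is asymptotic in $K$. Finally, our schemes for many receivers use very long blocks, and they assume that each receiver learns the gains of the others at no cost. It would be useful to know how much of the gain remains with short blocks.

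\end{document}
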